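\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}[section]
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H_t}
\newcommand{\Sp}{\mathcal S_p}
\newcommand{\Lu}{L^1_{\rm ul}}
\newcommand{\one}{\mathbf 1}
\newcommand{\dbar}{\overline\partial}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tr}{Tr}
\title[Schatten rates for semi-commutators]
{Besov closures and Schatten rates for semi-commutators in Toeplitz quantization}
\author{Claude}
\date{Autonomous unpublished manuscript}
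\begin{document}

\begin{abstract}
We determine the symbols $f$ for which $T_f^{(t)}T_g^{(t)}-T_{fg}^{(t)}$
obeys a prescribed Schatten rate as $t\to0^+$ for every fixed bounded $g$.
On weighted Fock spaces and compact K\"ahler manifolds of dimension $n$,
for $1<p<\infty$ and $s>0$, the largest upper limit of
$t^{n/p-s/2}\|T_f^{(t)}T_g^{(t)}-T_{fg}^{(t)}\|_{\mathcal S_p}$ over
$\|g\|_\infty\le1$ is comparable to the distance, in the seminorm of
$B^s_{p,\infty}$, from $f$ to the compactly supported $s$-H\"older functions.
The case $s=2n/p$ is a problem of Hu and Virtanen. Qin recently solved it on
Fock space, by a weak compactness criterion when $p>2n$. Our formula identifies
his class as a closure of H\"older functions. It also gives the full
classification on compact K\"ahler manifolds, where a sufficient condition
was known. We deduce it from a two-sided formula that holds for every
$0<p\le\infty$, for every rate, for unbounded $f$, and on K\"ahler manifolds
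of bounded geometry. At the critical rate, the trace norm measures the
singular part of $\partial f$.
\end{abstract}
\maketitle

\section{Introduction and main results}
\subsection{Setting and problem}
Let $X$ be a connected complete K\"ahler manifold of complex dimension
$n\ge1$, and put $d=2n$. We write $\varrho$ for the distance, $B(x,\tau)$ for
open balls, $dv$ for the volume, $|E|$ for the volume of a set, and
$\norm\cdot_p$ for the norm of $L^p(X,dv)$. We work in two settings.
\begin{enumerate}
\item[(F)] $X=\C^n$, and $\varphi\in C^2(\C^n)$ is a real weight with
$mI\le(\partial_{z_j}\partial_{\bar z_k}\varphi)\le MI$ for some
$0<m\le M$. For $t>0$, set
$L^2_t=L^2(\C^n,t^{-n}e^{-2\varphi(z/\sqrt t)}dv)$. We regard the density as
a Hermitian metric on the trivial line bundle.
\item[(K)] $L\to X$ is a Hermitian holomorphic line bundle whose curvature
is bounded below by a positive multiple of the K\"ahler form. The curvatures
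of $X$ and $L$ and all their covariant derivatives are bounded, and the
injectivity radius is positive. For some $\tau_0,C>0$, each $B(x,\tau_0)$ has
a $C$-bi-Lipschitz holomorphic chart that sends $x$ to $0$ and covers the
Euclidean ball $\{|z|<\tau_0/C\}$. For $t=1/k$, $k\in\mathbb N$, set
$L^2_t=L^2(X,L^{\otimes k})$.
\end{enumerate}
Setting (K) contains all compact K\"ahler manifolds with a positive line
bundle. It also contains the bounded symmetric domains with the Bergman metric
and the canonical bundle.

Let $\cH$ be the holomorphic subspace of $L_t^2$ and $P_t$ the orthogonal
projection onto it. We denote the pointwise Hermitian product of sections by
$(\sigma,\sigma')$. First symbols are taken from
\[
 \Lu=\Big\{f:\ \sup_{x\in X}\int_{B(x,1)}|f|\,dv<\infty\Big\}.
\]
This space contains $L^\infty$, and equals $L^1$ when $X$ is compact. For
small $t$, the form
$\langle T_f^{(t)}\sigma,\sigma'\rangle=\int f\,(\sigma,\sigma')\,dv$ defines a
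bounded operator on $\cH$. For $f\in\Lu$, $g\in L^\infty$ and $0<p\le\infty$,
put
\[
 D_t(f,g)=T_f^{(t)}T_g^{(t)}-T_{fg}^{(t)},\qquad
 m_{p,t}(f)=\sup_{\norm g_\infty\le1}\norm{D_t(f,g)}_{\Sp}.
\]
Here $\norm\cdot_{\mathcal S_\infty}$ is the operator norm, and
$\norm A_{\Sp}=\infty$ if $A\notin\Sp$.

The operator norm limit $D_t(f,g)\to0$ was studied on Fock space by Bauer,
Coburn and Hagger \cite{BCH} and by Hu and Virtanen \cite{HV23}, and on
bounded symmetric domains by Bauer, Hagger and Vasilevski \cite{BHV}.
Remainder estimates on compact manifolds for symbols of finite smoothness are
in \cite{BMMP,CP}. The Schatten version on Fock space was raised in
\cite[p.~2075]{HV23}.

\begin{problem}[Hu and Virtanen]\label{prob}
For $0<p<\infty$, describe
\[
 \mathcal A_p=\Big\{f\in L^\infty:\ \lim_{t\to0^+}\norm{D_t(f,g)}_{\Sp}=0
 \text{ for each fixed }g\in L^\infty\Big\}.
\]
\end{problem}

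Qin \cite{Qin} solved this problem in setting (F), for weights whose real
Hessian is bounded above and below. He proved that $\mathcal A_p$ consists of
constants for $p<d$, and that $\mathcal A_d$ is given by $\nabla f\in L^d$.
For $p>d$, his criterion is the relative weak compactness in $L^1$ of the
normalized $p$-th powers of the local mean oscillations of $f$ at small radii
\cite[Theorems 1.1 and 1.2]{Qin}. He also estimated $m_{p,t}(f)$ from both
sides for $2\le p<\infty$, and showed that compactly supported H\"older
functions of order $d/p$ lie in $\mathcal A_p$
\cite[Theorems 1.3 and 1.5]{Qin}. On compact K\"ahler manifolds he obtained
the H\"older sufficient condition \cite[Proposition 1.7]{Qin}, without a
converse.

\subsection{Main results}
We treat Problem \ref{prob} as one member of a scale of problems. For
$s\in\mathbb R$, define
\[
 \Lambda_{p,s}(f)=\sup_{\norm g_\infty\le1}\limsup_{t\to0^+}
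 t^{n/p-s/2}\norm{D_t(f,g)}_{\Sp},\qquad
 \Lambda^*_{p,s}(f)=\limsup_{t\to0^+}t^{n/p-s/2}m_{p,t}(f).
\]
Thus a bounded $f$ belongs to $\mathcal A_p$ exactly when
$\Lambda_{p,d/p}(f)=0$. For $s>0$ and $1\le p<\infty$, let
\[
 [f]_{s,p}=\sup_{0<\tau\le1}\tau^{-s}
 \Big(\int_X\tau^{-d}\int_{B(x,\tau)}|f(x)-f(y)|^p\,dv(y)\,dv(x)\Big)^{1/p}.
\]
On $\C^n$ this is equivalent to
$\sup_{0<|h|\le1}|h|^{-s}\norm{f(\cdot+h)-f}_p$, which for $s<1$ is the
seminorm of the Besov space $B^s_{p,\infty}$. Let $C_c^{0,s}$ be the space of
compactly supported $b$ with $|b(x)-b(y)|\le C_b\,\varrho(x,y)^s$. The relation
$\asymp$ denotes two-sided estimates in $[0,\infty]$ whose constants depend
only on the setting and on the exponents $p$ and $s$.

\begin{theorem}\label{thm:main}
Assume \textup{(F)}, or \textup{(K)} with $X$ compact. For $1<p<\infty$,
$s>0$ and $f\in\Lu$,
\begin{equation}\label{eq:main}
 \Lambda_{p,s}(f)\asymp\inf_{b\in C_c^{0,s}}[f-b]_{s,p}.
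\end{equation}
If $s<1$, then also
$\Lambda^*_{p,s}(f)\asymp\inf_{b\in C_c^\infty}[f-b]_{s,p}$.
Problem \ref{prob} has the following answer.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $0<p<d$, then $\mathcal A_p$ consists of the constants.
\item $\mathcal A_d=\{f\in L^\infty:|\nabla f|\in L^d\}$.
\item If $d<p<\infty$, then $\mathcal A_p$ consists of the bounded functions in
the closure of $C_c^{0,d/p}$ for the seminorm $[\,\cdot\,]_{d/p,p}$.
\end{enumerate}
\end{theorem}

On Fock space with real Hessian bounds, parts (a) and (b) are Qin's. Part (c)
shows that his H\"older condition becomes necessary after taking a closure.
Formula \eqref{eq:main} extends this to every power rate, and it measures the
size of the limit when the limit is not zero.

On other manifolds there may be nonconstant bounded holomorphic functions,
and for $p=1$ the derivative $\partial f$ does not control $\nabla f$. The next
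theorem covers both situations. Put
$\mathcal V_p=\{a\in\Lu:|\partial a|\in L^p\}$, with $\partial a$ taken in
the sense of distributions.

\begin{theorem}\label{thm:general}
Assume \textup{(F)} or \textup{(K)}. Let $1\le p<\infty$ and $f\in\Lu$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $s>1$, then $\Lambda_{p,s}(f)$ is $0$ when $\bar f$ is holomorphic,
and is $\infty$ otherwise.
\item If $p>1$, then $\Lambda_{p,1}(f)$ is $0$ when $f\in\mathcal V_p$, and is
$\infty$ otherwise. The quantity $\Lambda_{1,1}(f)$ is finite exactly when
$\partial f$ is a finite measure, and then
\[
 \Lambda_{1,1}(f)\asymp|(\partial f)_{\rm sing}|(X),
\]
where the singular part is taken with respect to $dv$.
\item If $0<s<1$, then
\[
 \Lambda_{p,s}(f)\asymp\inf\big\{\norm c_p+[c]_{s,p}:\
 f=a+b+c,\ a\in\mathcal V_p,\ b\in C_c^{0,s}\big\}.
\]
The same formula with $b=0$ holds for $\Lambda_{p,s}^*(f)$.
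\end{enumerate}
\end{theorem}

For example, $\Lambda_{1,1}(\one_\Omega)$ is comparable to the perimeter of
$\Omega$. This agrees in order with the area law of Charles and Estienne
\cite{CE}, which concerns $f=g=\one_\Omega$ for smooth $\Omega$.

Both theorems follow from estimates that hold for all exponents. Throughout,
$r=\rho\sqrt t$, where $\rho>0$ is the constant fixed in Section
\ref{sec:kernel}. For $u\in\Lu$ and a bounded measurable $\lambda\ge0$, define
the truncated analytic distance
\begin{equation}\label{eq:G}
 G_r(u;\lambda)(x)=\inf_{h\in\mathcal O(B(x,r))}
 r^{-d}\int_{B(x,r)}\big(|u-h|-\lambda\big)_+\,dv .
\end{equation}
Up to normalization, $G_r(u)=G_r(u;0)$ is the local $L^1$ distance to
holomorphic functions used in \cite{HV23,Qin}. The next theorem removes the
restriction $2\le p<\infty$ from \cite[Theorem 1.3]{Qin}.

\begin{theorem}\label{thm:uniform}
Assume \textup{(F)} or \textup{(K)}, and let $0<p\le\infty$. There is $t_0>0$
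such that
\[
 m_{p,t}(f)\asymp r^{-d/p}\norm{G_r(\bar f)}_p
 \qquad(f\in\Lu,\ t\le t_0).
\]
\end{theorem}

The corresponding result for fixed second symbols allows an arbitrary rate.
Fix a base point $o\in X$.

\begin{theorem}\label{thm:fixed}
Assume \textup{(F)} or \textup{(K)}. Let $0<p<\infty$ and $f\in\Lu$, and let
$\beta=\beta(t)$ be any positive function. Put
$N_t(g)=\beta^{-1}t^{n/p}\norm{D_t(f,g)}_{\Sp}$ and
$\lambda_K=K\beta\,\one_{B(o,K)}$. Then
\begin{equation}\label{eq:fixed}
 \sup_{E}\limsup_{t\to0^+}N_t(\one_E)\asymp
 \sup_{\norm g_\infty\le1}\limsup_{t\to0^+}N_t(g)\asymp
 \lim_{K\to\infty}\limsup_{t\to0^+}
 \frac{\norm{G_r(\bar f;\lambda_K)}_p}{\beta},
\end{equation}
where $E$ ranges over measurable sets. The constants do not depend on $\beta$.
If these quantities are infinite, then $\limsup_tN_t(\one_E)=\infty$ for a
single set $E$. For $p=\infty$, the same statements hold with $\lambda_K$
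replaced by $0$.
\end{theorem}

In particular, it suffices to test indicator functions. We do not find the
best constants. For general rates, and for $p<1$ outside Problem \ref{prob},
our answer is \eqref{eq:fixed} and not a classical function space. Corollary
\ref{cor:small} shows that for bounded symbols and $p<1$, the threshold $s=1$
moves to $s=1/p$.

\subsection{Proof strategy and organization}
The analytic distance, and the decomposition of a symbol by local holomorphic
approximants, are due to Luecking \cite{Lu92} and to Hu and Virtanen
\cite{HV23}. From \cite{Qin} we take the local phase tests and the idea of
applying Baire's theorem to the second symbol. Three further steps give our
results.

First, one weighted $L^1$ estimate for $\bar fk_x-T_{\bar f}k_x$, where $k_x$
is a normalized reproducing kernel, bounds every matrix coefficient of
$D_t(f,g)$. This gives the upper bounds for all $p$. It also lets us absorb the
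off-diagonal terms of a test on a sparse set of points, in place of trace
duality and sign averages. Such absorption is a standard device for $p<1$
\cite{Lu87}. Related comparisons of a single Hankel operator with a diagonal
operator appear in \cite{HV22,LWX}.

Second, we apply Baire's theorem in the measure algebra, as in Saks's proof of
the Vitali--Hahn--Saks theorem \cite{Saks}. This needs no convexity, and it
keeps track of the size of the upper limit.

Third, differences of the holomorphic approximants at consecutive dyadic
scales behave like wavelet terms. The terms below the truncation level sum to
a H\"older function, and the others sum to a small Besov function. This
splitting is in the spirit of the distance formulas of Garnett and Jones
\cite{GJ} and of Saksman and Soler i Gibert \cite{SS}.

Section \ref{sec:prelim} collects the tools. Theorems \ref{thm:uniform} and
\ref{thm:fixed} are proved in Sections \ref{sec:uniform} and \ref{sec:fixed}.
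Section \ref{sec:spaces} deduces Theorems \ref{thm:general} and
\ref{thm:main}, and Section \ref{sec:cons} records two consequences.

\section{Notation and preliminaries}\label{sec:prelim}
Constants $c,C>0$ depend only on the setting and on $p,s$, unless a subscript
shows more. We always assume $t\le t_0$, where $t_0$ has the same dependence.
We usually omit $t$ from $P_t$ and $T_f^{(t)}$. For a section $\sigma$, the
pointwise norm is $|\sigma|$ and the $L^2_t$ norm is $\norm\sigma$. Put
$\bar p=\min\{1,p\}$ and $e_a(x,y)=e^{-a\varrho(x,y)/r}$.

\subsection{Kernel estimates and samples}\label{sec:kernel}
In both settings $|B(x,\tau)|\asymp\tau^d$ for $\tau\le1$, and
$|B(x,\tau)|\le C\tau^de^{C\tau}$ for all $\tau$. The charts give the Cauchy
estimate
\begin{equation}\label{eq:cauchy}
 |h(x)|+\tau|\nabla h(x)|\le C\tau^{-d}\int_{B(x,\tau)}|h|\,dv,
 \qquad h\in\mathcal O(B(x,\tau)),\ \tau\le1.
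\end{equation}
Let $P(x,y)$ be the kernel of $P_t$ with respect to $dv$. There are
$\rho,c_0>0$ such that, with $r=\rho\sqrt t$,
\begin{gather}
 |P(x,y)|\le Cr^{-d}e_{c_0}(x,y),\qquad
 |P(x,y)|\ge cr^{-d}\ \text{ if }\varrho(x,y)\le r,\label{eq:P}\\
 \norm{(I-P)\sigma}\le Cr\norm{\dbar\sigma}
 \quad\text{if $\sigma$ and $\dbar\sigma$ are square integrable}.
 \label{eq:horm}
\end{gather}
In setting (F) these are dilates of \cite[Lemmas 2.2 and 2.3]{HV22}. The
kernel bounds there come from \cite{Delin,SV}. In setting (K), Ma and Marinescu
\cite{MM} prove
\[
 |P(x,y)|_{C^l}\le C_lk^{n+l/2}e^{-c\sqrt k\,\varrho(x,y)}\quad(l\ge0),
 \qquad |P(x,x)|\ge ck^n,
\]
for large $k$. The second bound is the leading term of their uniform diagonal
expansion. The cases $l=0,1$ give \eqref{eq:P} when $\rho$ is small. Estimate
\eqref{eq:horm} is the H\"ormander--Demailly estimate on a complete K\"ahler
manifold \cite{Dem}. It applies because the curvature of $L^{\otimes k}$ plus
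the Ricci form is at least $ck$ times the K\"ahler form.

Let $k_x\in\cH$ be a normalized reproducing kernel at $x$, so that
$|\sigma(x)|=|P(x,x)|^{1/2}|\langle\sigma,k_x\rangle|$ for $\sigma\in\cH$. By
\eqref{eq:P},
\begin{equation}\label{eq:k}
 |k_x(y)|\le Cr^{-n}e_{c_0}(x,y),\qquad
 |k_x|\ge cr^{-n}\ \text{on }B(x,r),\qquad
 |\langle k_x,k_y\rangle|\le Ce_{c_0}(x,y).
\end{equation}

For each $r$, fix a maximal $r/10$-separated set $(z_j)$ and a Borel partition
$X=\bigcup V_j$ with $B(z_j,r/20)\subset V_j\subset B(z_j,r/10)$. Fix also a
partition of unity $\psi_j\ge0$ with $\supp\psi_j\subset B(z_j,r/5)$ and
Lipschitz constants at most $C/r$. A \emph{sample} is a sequence of points
$x_j\in V_j$. The volume bounds show that, for each fixed $a>0$ and all small
$r$,
\begin{equation}\label{eq:sum}
 \sup_x\sum_je_a(x,x_j)+\sup_x\,r^{-d}\int_Xe_a(x,y)\,dv(y)\le C_a.
\end{equation}
Only finitely many values of $a$ will occur. Applying \eqref{eq:sum} with
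$\bar p$-subadditivity or with H\"older's inequality gives
\begin{equation}\label{eq:conv}
 \Big\|\sum_j\gamma_je_a(\cdot,x_j)\Big\|_p\le C_ar^{d/p}\norm\gamma_{\ell^p},
 \qquad 0<p\le\infty.
\end{equation}
For each $L$, a ball of radius $Lr$ contains at most $C_L$ points of a sample.
By greedy coloring, a sample is therefore a union of at most $C_L$ families in
which mutual distances are at least $Lr$.

Let $\phi\ge0$ be bounded and measurable. Comparing $\phi$ with its $L^p$ mean
on each $V_j$, we can choose a sample with
$r^{d/p}\norm{(\phi(x_j))}_{\ell^p}\le C\norm\phi_p$. We call it a \emph{lower
sample} for $\phi$. In the same way there is an \emph{upper sample}, with
$\norm\phi_p\le Cr^{d/p}\norm{(\phi(x_j))}_{\ell^p}$. If the values of $\phi$ on
each $V_j$ are uniformly comparable, every sample has both properties.

Finally, $|\sigma(y)|^2\le C\int|P(y,z)||\sigma(z)|^2dv(z)$ for
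$\sigma\in\cH$. For $f\in\Lu$, \eqref{eq:P} and \eqref{eq:sum} give
$\sup_z\int|f(y)||P(y,z)|\,dv(y)<\infty$. Hence $T_f$ is bounded. The
reproducing property gives $T_f\sigma(y)=\int P(y,z)f(z)\sigma(z)\,dv(z)$.

\subsection{Schatten classes and a weighted estimate}
The functional $\norm\cdot_{\Sp}^{\bar p}$ is subadditive \cite{McC}. Moreover,
$\norm A_{\Sp}$ is the supremum of $\norm{QAQ'}_{\Sp}$ over finite rank
orthogonal projections $Q,Q'$. It is therefore lower semicontinuous in the weak
operator topology. The next lemma turns coefficient bounds into Schatten
bounds by standard arguments \cite{Zhu}.

\begin{lemma}\label{lem:schatten}
Let $0<p\le\infty$ and $a>0$. Suppose that $A$ is bounded on $\cH$, that
$\phi\ge0$ is measurable, and that
$|\langle Ak_y,k_x\rangle|\le\phi(x)e_a(x,y)$ for all $x,y$. Then
$\norm A_{\Sp}\le C_ar^{-d/p}\norm\phi_p$.
\end{lemma}
\begin{proof}
We have
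$\norm{A^*k_x}^2=\int|\langle Ak_y,k_x\rangle|^2|P(y,y)|\,dv(y)\le C\phi(x)^2$.
For $p\le2$, the trace formula and Jensen's inequality give
\[
 \Tr(AA^*)^{p/2}=\int\langle(AA^*)^{p/2}k_x,k_x\rangle|P(x,x)|\,dv(x)
 \le Cr^{-d}\int\norm{A^*k_x}^p\,dv(x),
\]
which proves the claim. For $p\ge2$, the kernel of $AP$ is bounded by
$Cr^{-d}\phi(x)e_a(x,y)$. Thus $AP=M_\phi B$, where $B$ has a kernel bounded by
$Cr^{-d}e_a$. The linear map $\phi'\mapsto M_{\phi'}B$ has norm at most
$Cr^{-d/2}$ from $L^2$ to $\mathcal S_2$. By Schur's test, it has norm at most
$C$ from $L^\infty$ to $\mathcal S_\infty$. Complex interpolation finishes the
proof.
\end{proof}

We also need an exponentially weighted form of \eqref{eq:horm}, of the type
used by Delin \cite{Delin}.

\begin{lemma}\label{lem:agmon}
There is $0<\epsilon\le c_0/5$ such that, for $x\in X$ and $\sigma\in L_t^2$
with $\dbar\sigma$ square integrable,
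\[
 \norm{e^{2\epsilon\varrho(x,\cdot)/r}(I-P)\sigma}
 \le Cr\norm{e^{2\epsilon\varrho(x,\cdot)/r}\,\dbar\sigma}.
\]
\end{lemma}
\begin{proof}
Put $w=(I-P)\sigma$ and
$\phi=\exp(2\epsilon\min\{\varrho(x,\cdot),R\}/r)$, where $R>0$. The kernel of
$(P\phi-\phi P)\phi^{-1}$ is $P(y,z)(1-\phi(y)/\phi(z))$, and it is bounded by
$C\epsilon r^{-d}e_{c_0/4}(y,z)$. Since $Pw=0$, Schur's test gives
$\norm{P(\phi w)}\le C\epsilon\norm{\phi w}$. We also have
$r|\dbar\phi|\le C\epsilon\phi$ and $\dbar w=\dbar\sigma$. Applying
\eqref{eq:horm} to $\phi w$, we obtain
\[
 \norm{\phi w}\le C\epsilon\norm{\phi w}+Cr\norm{\phi\,\dbar\sigma},
\]
with $C$ independent of $\epsilon$ and $R$. Choose $\epsilon$ with
$C\epsilon\le1/2$, and let $R\to\infty$.
\end{proof}
This value of $\epsilon$ is fixed from now on.

\subsection{Truncated analytic distance}
Let $u\in\Lu$ and $\lambda=\ell\,\one_S$, where $\ell\ge0$ and $S$ is a ball.
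Minimizing sequences in \eqref{eq:G} are bounded in $L^1$. By Montel's theorem
and Fatou's lemma, the infimum is attained and $G_r(u;\lambda)$ is lower
semicontinuous. For fixed $r$, the choice $h=0$ shows that it is bounded. It
decreases when $\lambda$ increases.

Given a sample $(x_j)$, put $B_j=B(x_j,r)$, and let $h_j\in\mathcal O(B_j)$ be a
minimizer at $x_j$. Define
\begin{equation}\label{eq:data}
 \gamma_j=G_r(u;\lambda)(x_j),\qquad
 q_j=(|u-h_j|-\lambda)_+\one_{B_j},\qquad
 u_r=\sum_j\psi_jh_j.
\end{equation}
Then $\int q_j\,dv=r^d\gamma_j$ and $\supp\psi_j\subset B(x_j,r/2)$. Write
$S_r=\{x:\dist(x,S)<r\}$.

\begin{lemma}\label{lem:decomp}
The function $u_r$ is bounded and locally Lipschitz, and almost everywhere
\[
 |u-u_r|\le\sum_jq_j+\lambda,\qquad
 r|\dbar u_r|\le C\sum_j\gamma_j\one_{B_j}+C\ell\,\one_{S_r}.
\]
\end{lemma}
\begin{proof}
For fixed $r$, the integrals $\int_{B_j}|h_j|\,dv$ are bounded in $j$. So
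\eqref{eq:cauchy} bounds $h_j$ on $\supp\psi_j$ uniformly in $j$. The first
estimate follows from $|u-h_j|\le q_j+\lambda$ on $B_j$.

If $y\in\supp\psi_i\cap\supp\psi_j$, then $B(y,r/2)\subset B_i\cap B_j$, and
$|h_i-h_j|\le q_i+q_j+2\lambda$ on this ball. By \eqref{eq:cauchy},
\[
 |h_i-h_j|(y)\le C\big(\gamma_i+\gamma_j+\ell\,\one_{S_r}(y)\big).
\]
On $\supp\psi_i$ we have $\dbar u_r=\sum_j(h_j-h_i)\dbar\psi_j$, and the sum has
a bounded number of nonzero terms at each point. This gives the second
estimate.
\end{proof}

\section{Bounded tests and the uniform estimate}\label{sec:uniform}
Fix $f\in\Lu$ and put $u=\bar f$. Since $T_f^*=T_u$, we have
\begin{equation}\label{eq:form}
 \langle D_t(f,g)\sigma,\sigma'\rangle
 =-\int g\,(\sigma,\,u\sigma'-T_u\sigma')\,dv,\qquad\sigma,\sigma'\in\cH,
\end{equation}
and the integral converges absolutely. Put $w_x=uk_x-T_uk_x$. For bounded $b$,
define
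\[
 W_x(b)=r^{-n}\int|b||w_x|\,e^{\epsilon\varrho(x,\cdot)/r}dv,\qquad
 \norm b_{(x)}=\Big(r^{-d}\int|b|^2e_{2\epsilon}(x,\cdot)\,dv\Big)^{1/2}.
\]
By \eqref{eq:k} and the triangle inequality for $\varrho$,
\begin{equation}\label{eq:coef}
 \int|b||k_y||w_x|\,dv\le Ce_\epsilon(x,y)W_x(b).
\end{equation}

\subsection{A weighted bound for the Hankel images}
For $\lambda=\ell\,\one_S$ and a sample, with $\gamma_j$ as in \eqref{eq:data},
set
\[
 \Gamma(x)=\sum_j\gamma_je_\epsilon(x,x_j),\qquad
 \chi(x)=e^{-\epsilon\dist(x,S)/r}.
\]
When $x$ is replaced by $y$, each of $\Gamma(x)$, $\chi(x)$ and
$\norm b_{(x)}$ changes by a factor of at most $e^{\epsilon\varrho(x,y)/r}$.
For a lower sample for $G_r(u;\lambda)$, \eqref{eq:conv} gives
\begin{equation}\label{eq:Gamma}
 \norm\Gamma_p\le C\norm{G_r(u;\lambda)}_p.
\end{equation}
In the next estimate, the truncation level appears only together with the
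local size of $b$.

\begin{lemma}\label{lem:key}
For every sample, every $x\in X$ and every $b$ with $|b|\le1$,
\[
 W_x(b)\le C\Gamma(x)+C\ell\,\chi(x)\norm b_{(x)}.
\]
\end{lemma}
\begin{proof}
Put $\Theta=\Gamma+\ell\chi$. By Lemma \ref{lem:decomp}, we can write
$u=u_r+v_1+v_2$ with $|v_1|\le\sum q_j$ and $|v_2|\le\lambda$. These functions
satisfy
\begin{gather}
 r^{-d}\int|v_1|e_{\epsilon}(x,\cdot)\,dv\le C\Gamma(x),\label{eq:v1}\\
 |v_2(y)|+r|\dbar u_r(y)|\le C\Theta(y)
 \le C\Theta(x)e^{\epsilon\varrho(x,y)/r}.\label{eq:v2}
\end{gather}
Decompose $w_x=v_1k_x+w'$, where
\[
 w'=v_2k_x-T_{v_1+v_2}k_x+(I-P)(u_rk_x).
\]
Since $c_0\ge5\epsilon$, we have
$e_{c_0}(y,z)e_{c_0}(z,x)\le e_{3\epsilon}(x,y)e_{2\epsilon}(x,z)$. Hence
\eqref{eq:P}, \eqref{eq:k}, \eqref{eq:v1} and \eqref{eq:v2} give
\[
 |v_2k_x|+|T_{v_1+v_2}k_x|+r|k_x||\dbar u_r|
 \le C\Theta(x)\,r^{-n}e_{3\epsilon}(x,\cdot).
\]
Applying Lemma \ref{lem:agmon} to $u_rk_x$ and using \eqref{eq:sum}, we obtain
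$\norm{e^{2\epsilon\varrho(x,\cdot)/r}w'}\le C\Theta(x)$. By the
Cauchy--Schwarz inequality, $w'$ contributes at most
$C\Theta(x)\norm b_{(x)}$ to $W_x(b)$. By \eqref{eq:k} and \eqref{eq:v1}, the
term $v_1k_x$ contributes at most $C\Gamma(x)$. Since $\norm b_{(x)}\le C$, the
lemma follows.
\end{proof}

\subsection{Local phase tests}
For a measurable set $E$, put
$m_{p,t}(f,E)=\sup_{|g|\le\one_E}\norm{D_t(f,g)}_{\Sp}$. Define
\begin{equation}\label{eq:Ex}
 E_x=\{y\in B(x,r):|w_x(y)|>\lambda(y)|k_x(y)|\},\qquad
 \alpha(x)=\int_{E_x}|k_x||w_x|\,dv.
\end{equation}
The function $h=T_uk_x/k_x$ is holomorphic on $B(x,r)$, and
$|u-h|=|w_x|/|k_x|$ there. Using $h$ in \eqref{eq:G}, together with
\eqref{eq:k}, gives
\begin{equation}\label{eq:Galpha}
 G_r(u;\lambda)(x)\le C\alpha(x).
\end{equation}
The following lemma detects $\alpha$ at all points where it is not small
compared with $W$.

\begin{lemma}\label{lem:test}
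Let $0<p\le\infty$ and $\theta>0$. Let $(y_j)$ be a sample, and put
$E=\bigcup_jE_{y_j}$, $\alpha_j=\alpha(y_j)$ and
$J=\{j:\alpha_j>\theta W_{y_j}(\one_E)\}$. Then
\[
 \norm{(\alpha_j)_{j\in J}}_{\ell^p}\le C_\theta\,m_{p,t}(f,E).
\]
\end{lemma}
\begin{proof}
Let $L\ge4$, and let $F\subset J$ be a finite set with
$\varrho(y_i,y_j)\ge Lr$ for distinct $i,j\in F$. The sets $E_{y_j}$, $j\in F$,
are disjoint. Choose $g$ unimodular on their union and zero elsewhere, so that
$g\,(k_{y_j},w_{y_j})=|k_{y_j}||w_{y_j}|$ on $E_{y_j}$. Consider the matrix
\[
 M_{ji}=-\langle D_t(f,g)k_{y_i},k_{y_j}\rangle
 =\int g\,(k_{y_i},w_{y_j})\,dv,\qquad i,j\in F.
\]
For $i\ne j$, \eqref{eq:coef} and the definition of $J$ give
\[
 |M_{ji}|\le C\theta^{-1}e^{-\epsilon L/2}\alpha_j\,e_{\epsilon/2}(y_i,y_j).
\]
The other sets $E_{y_i}$ lie outside $B(y_j,(L-1)r)$. Hence
\[
 |M_{jj}-\alpha_j|\le\int_{E\setminus B(y_j,(L-1)r)}|k_{y_j}||w_{y_j}|\,dv
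 \le Ce^{-\epsilon L}W_{y_j}(\one_E)\le C\theta^{-1}e^{-\epsilon L}\alpha_j.
\]
By Schur's test and \eqref{eq:sum}, $M=\operatorname{diag}(\alpha_j)(I+R)$ with
$\norm R\le C\theta^{-1}e^{-\epsilon L/2}$. Fix $L=L(\theta)$ so that
$\norm R\le1/2$.

We have $M=-U^*D_t(f,g)U$, where $U:\ell^2(F)\to\cH$ sends the $j$-th basis
vector to $k_{y_j}$. Schur's test for the Gram matrix and \eqref{eq:k} give
$\norm U\le C$. The ideal property now yields
\[
 \norm{(\alpha_j)_{j\in F}}_{\ell^p}\le2\norm M_{\Sp}\le Cm_{p,t}(f,E).
\]
To conclude, split $J$ into at most $C_L$ families that are $Lr$-separated, and
exhaust each family by finite sets.
\end{proof}

\subsection{Proof of the uniform estimate}
\begin{proof}[Proof of Theorem \ref{thm:uniform}]
Take $\lambda=0$ and a lower sample for $G_r(u)$. If $|g|\le1$, then
\eqref{eq:form}, \eqref{eq:coef} and Lemma \ref{lem:key} give
$|\langle D_t(f,g)k_y,k_x\rangle|\le C\Gamma(x)e_\epsilon(x,y)$. The upper
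bound follows from Lemma \ref{lem:schatten} and \eqref{eq:Gamma}.

For the lower bound, take an upper sample $(x_j)$ for $G_r(u)$, and use it in
both Lemma \ref{lem:key} and Lemma \ref{lem:test}. By \eqref{eq:Galpha},
$\gamma_j\le C\alpha_j$ for all $j$. For $j\notin J$, Lemma \ref{lem:key} gives
$\alpha_j\le C\theta\,\Gamma(x_j)$. Therefore, coordinatewise,
\[
 \gamma\le C\alpha\one_J+\mathcal T\gamma,\qquad
 (\mathcal T\gamma)_j=C\theta\sum_ie_\epsilon(x_i,x_j)\gamma_i.
\]
By \eqref{eq:sum}, we can fix $\theta$ so that $\mathcal T$ has norm at most
$1/2$ on both $\ell^\infty$ and $\ell^p$. The sequence $\gamma$ is bounded, so
$\mathcal T^l\gamma\to0$ in $\ell^\infty$ as $l\to\infty$. Iteration gives
$\gamma\le C\sum_{l\ge0}\mathcal T^l(\alpha\one_J)$. By Lemma \ref{lem:test},
\[
 r^{-d/p}\norm{G_r(u)}_p\le C\norm\gamma_{\ell^p}
 \le C\norm{\alpha\one_J}_{\ell^p}\le Cm_{p,t}(f).\qedhere
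\]
\end{proof}

\section{Convergence for fixed symbols}\label{sec:fixed}
We keep the notation of Theorem \ref{thm:fixed}. Fix a probability measure
$\mu_0$ on $X$ with a bounded, continuous, strictly positive density with
respect to $dv$.

\subsection{Localization by category}
Bounds for individual indicator functions imply a comparable bound that is
uniform over all tests of small support.

\begin{lemma}\label{lem:baire}
Let $0<p\le\infty$ and $0<\Lambda\le\infty$. Suppose that
$\limsup_tN_t(\one_E)<\Lambda$ for every measurable $E$. Then there are
$\delta,t_1>0$ and $A<\infty$ such that, for $t<t_1$,
\[
 \sup_{|g|\le1}N_t(g)\le A,\qquad
 \sup_{\mu_0(E)<\delta}\ \sup_{|g|\le\one_E}N_t(g)\le C\Lambda.
\]
\end{lemma}
\begin{proof}
Measurable sets modulo null sets form a complete metric space for the distance
$\mu_0(E\triangle E')$. For fixed $t$, \eqref{eq:form} and dominated
convergence show that $E\mapsto D_t(f,\one_E)$ is continuous into the weak
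operator topology. Hence the sets
\[
 \mathcal F_j=\big\{E:\ N_t(\one_E)\le\min\{j,\Lambda\}
 \text{ for all }t<1/j\big\}
\]
are closed. They cover the space, so one of them contains a ball, with center
$E_0$ and radius $\delta$. For this $j$, put $t_1=1/j$ and
$\Lambda_1=\min\{j,\Lambda\}$.

If $\mu_0(E)<\delta$, then $E_0\cup E$ and $E_0\setminus E$ lie in the ball,
and $\one_E=\one_{E_0\cup E}-\one_{E_0\setminus E}$. Thus
$N_t(\one_E)^{\bar p}\le2\Lambda_1^{\bar p}$ for $t<t_1$. A function with
$0\le g\le\one_E$ is a uniformly convergent sum
$\sum_{l\ge1}2^{-l}\one_{E_l}$ with $E_l\subset E$. Subadditivity and lower
semicontinuity give $N_t(g)\le C\Lambda_1$. The same bound follows for
$|g|\le\one_E$ by splitting $g$ into four such functions. Finally, $X$ is a
finite union of sets of $\mu_0$-measure less than $\delta$, which gives $A$.
\end{proof}

\subsection{Proof of the criterion}
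\begin{proof}[Proof of Theorem \ref{thm:fixed}]
Suppose first that $p<\infty$. Put
$\eta_K=\limsup_t\beta^{-1}\norm{G_r(u;\lambda_K)}_p$. These numbers decrease
to the last quantity in \eqref{eq:fixed}, which we call $\eta$. The first
quantity in \eqref{eq:fixed} is at most the second. It remains to bound the
second by $C\eta$, and $\eta$ by a multiple of the first.

\emph{Upper bound.} Fix $K$ and $g$ with $|g|\le1$. Take $\lambda=\lambda_K$
and a lower sample for $G_r(u;\lambda_K)$. Since $D_t(f,1)=0$, we may replace
$g$ by $g-g(x)$ when computing $\langle D_t(f,g)k_y,k_x\rangle$. Then
\eqref{eq:coef} and Lemma \ref{lem:key} give
\[
 |\langle D_t(f,g)k_y,k_x\rangle|
 \le Ce_\epsilon(x,y)\big(\Gamma(x)+K\beta\,\chi(x)\omega_r(x)\big),
 \qquad\omega_r(x)=\norm{g-g(x)}_{(x)}.
\]
By Lemma \ref{lem:schatten} and \eqref{eq:Gamma},
\[
 N_t(g)\le C\beta^{-1}\norm{G_r(u;\lambda_K)}_p+CK\norm{\chi\omega_r}_p.
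\]
The functions $\omega_r$ are uniformly bounded. For every $L$,
\[
 \omega_r(x)^2\le r^{-d}\int_{B(x,Lr)}|g-g(x)|^2dv+Ce^{-\epsilon L},
\]
so $\omega_r(x)\to0$ at each Lebesgue point of $g$. The function $\chi$ is
dominated by its value at $t=t_0$, which lies in $L^p$. Dominated convergence
gives $\limsup_tN_t(g)\le C\eta_K$. Now let $K\to\infty$.

\emph{Lower bound.} Let $\Lambda<\infty$ exceed the first quantity in
\eqref{eq:fixed}, and take $\delta,t_1,A$ from Lemma \ref{lem:baire}. By
Theorem \ref{thm:uniform},
\begin{equation}\label{eq:apriori}
 \norm{G_r(u)}_p\le CA\beta\qquad(t<t_1).
\end{equation}
In particular $\eta<\infty$, and we may assume $\eta>0$. Fix $K_0$ with
$\eta_{K_0}<2\eta$. For each integer $K\ge1$, choose
$t=t(K)<\min\{t_1,1/K\}$ such that
\begin{equation}\label{eq:choice}
 \norm{G_r(u;\lambda_K)}_p\ge\tfrac12\eta\beta,\qquad
 \norm{G_r(u;\lambda_{K_0})}_p\le2\eta\beta.
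\end{equation}
Take an upper sample $(y_j)$ for $G_r(u;\lambda_K)$. Define $E_{y_j}$ and
$\alpha_j$ by \eqref{eq:Ex} with $\lambda=\lambda_K$, and put
$E=\bigcup_jE_{y_j}$. We claim that
\begin{equation}\label{eq:alpha}
 c\,\eta\beta\le r^{d/p}\norm{(\alpha_j)}_{\ell^p}\le CA\beta.
\end{equation}
The left inequality follows from \eqref{eq:Galpha} and \eqref{eq:choice}. For
the right one, use $\alpha_j\le CW_{y_j}(1)$. Then apply Lemma \ref{lem:key}
with $\lambda=0$ and a lower sample for $G_r(u)$, followed by \eqref{eq:Gamma}
and \eqref{eq:apriori}.

We next show that $E$ is small. On $E_{y_j}\cap B(o,K)$ we have
$|k_{y_j}||w_{y_j}|\ge cK\beta r^{-d}$. For every $\kappa>0$, it follows that
\[
 |E_{y_j}\cap B(o,K)|\le Cr^d\min\Big\{1,\frac{\alpha_j}{K\beta}\Big\}
 \le Cr^d\Big(\kappa+\Big(\frac{\alpha_j}{\kappa K\beta}\Big)^p\Big).
\]
Fix $R$. At most $C_Rr^{-d}$ of the sets $E_{y_j}$ meet $B(o,R)$. For $K\ge R$,
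summing and using \eqref{eq:alpha} gives
\[
 |E\cap B(o,R)|\le C_R\kappa+C\big(A/(\kappa K)\big)^p.
\]
Since $\kappa$ is arbitrary, $|E\cap B(o,R)|\to0$ as $K\to\infty$, for every
$R$. In particular $\mu_0(E)<\delta$ for large $K$, and Lemma \ref{lem:baire}
gives
\begin{equation}\label{eq:mE}
 r^{d/p}m_{p,t}(f,E)\le C\Lambda\beta.
\end{equation}

Now apply Lemma \ref{lem:key} with the fixed level $\lambda_{K_0}$ and a lower
sample for $G_r(u;\lambda_{K_0})$. Its right side has comparable values on each
$V_j$. So \eqref{eq:Gamma} and \eqref{eq:choice} give
\[
 r^{d/p}\norm{(W_{y_j}(\one_E))}_{\ell^p}
 \le C\eta\beta+CK_0\beta\,\norm{\chi\omega}_p,\qquad
 \omega(x)=\norm{\one_E}_{(x)}.
\]
Here $\chi$ belongs to the fixed ball $B(o,K_0)$, and is again dominated by a
fixed function in $L^p$. We have $\omega\le C$, and for each $R$,
\[
 \int_{B(o,R)}\omega^2dv\le C|E\cap B(o,R+1)|+C|B(o,R)|e^{-\epsilon/r}
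 \longrightarrow0\qquad(K\to\infty).
\]
Dominated convergence in measure shows that $\norm{\chi\omega}_p\to0$. Hence,
for large $K$,
\begin{equation}\label{eq:WE}
 r^{d/p}\norm{(W_{y_j}(\one_E))}_{\ell^p}\le C\eta\beta,
\end{equation}
with $C$ independent of $K_0$ and $A$.

Lemma \ref{lem:test} and the definition of $J$ give
\[
 \norm{(\alpha_j)}_{\ell^p}\le C_\theta\,m_{p,t}(f,E)
 +C\theta\norm{(W_{y_j}(\one_E))}_{\ell^p}.
\]
By \eqref{eq:alpha}, \eqref{eq:mE} and \eqref{eq:WE}, we obtain
$c\eta\le C_\theta\Lambda+C\theta\eta$. A small fixed $\theta$ gives
$\eta\le C\Lambda$, which proves \eqref{eq:fixed}.

\emph{Remaining assertions.} For $p=\infty$, the upper bound follows from
Theorem \ref{thm:uniform}. For the lower bound, \eqref{eq:Galpha} and a single
phase test give $G_r(u)(x)\le Cm_{\infty,t}(f,B(x,r))$. Since
$\mu_0(B(x,r))\le Cr^d$, Lemma \ref{lem:baire} bounds this by $C\Lambda\beta$
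for small $t$, uniformly in $x$.

Finally, suppose that $\limsup_tN_t(\one_E)<\infty$ for every $E$. Lemma
\ref{lem:baire} with $\Lambda=\infty$ then shows that the quantities in
\eqref{eq:fixed} are finite.
\end{proof}

\section{Sobolev and Besov conditions}\label{sec:spaces}
In this section $1\le p<\infty$ and $s>0$. Set
\[
 \eta_s(u)=\lim_{K\to\infty}\limsup_{t\to0^+}
 r^{-s}\norm{G_r(u;Kr^s\one_{B(o,K)})}_p,\qquad
 \eta_s^*(u)=\limsup_{t\to0^+}r^{-s}\norm{G_r(u)}_p.
\]
Theorems \ref{thm:uniform} and \ref{thm:fixed}, with $\beta=r^s$, give
\begin{equation}\label{eq:eta}
 \Lambda_{p,s}(f)\asymp\eta_s(\bar f),\qquad
 \Lambda^*_{p,s}(f)\asymp\eta^*_s(\bar f).
\end{equation}
Both $\Lambda_{p,s}$ and $\Lambda_{p,s}^*$ are subadditive, and
$\Lambda_{p,s}\le\Lambda_{p,s}^*$.

\subsection{Sufficient conditions}
Take the constant $h=b(x)$ or $h=c(x)$ in \eqref{eq:G}. For $b\in C_c^{0,s}$,
the integrand vanishes once $K$ is large. For $c$, apply H\"older's inequality
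on $B(x,r)$. We obtain
\begin{equation}\label{eq:easy}
 \Lambda_{p,s}(b)=0\quad(b\in C_c^{0,s}),\qquad
 \Lambda^*_{p,s}(c)\le C[c]_{s,p}\quad(c\in\Lu).
\end{equation}
The next lemma treats conditions on the derivative. For a positive measure
$\mu$, let $\norm\mu_p$ be its total mass if $p=1$, and the $L^p$ norm of its
density if $p>1$.

\begin{lemma}\label{lem:potential}
Let $u\in\Lu$ and $K\ge0$. Suppose that $\dbar u$ is a measure with
$|\dbar u|\le K\one_{B(o,K)}dv+\mu$. Then
\[
 \norm{G_r(u;CKr\one_{B(o,K+1)})}_p\le Cr\norm\mu_p.
\]
\end{lemma}
\begin{proof}
We first find $h\in\mathcal O(B(x,r))$ such that
\begin{equation}\label{eq:potential}
 |u-h|(y)\le C\int_{B(x,Cr)}\varrho(y,z)^{1-d}\,d|\dbar u|(z)
 \quad\text{for almost every }y\in B(x,r).
\end{equation}
After using a chart and a dilation, it suffices to prove this on $U_1$ with the
integral taken over $U_3$, where $U_l=\{z\in\C^n:|z|<l\}$. Let $\mathcal N$ be
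the fundamental solution of $\Delta$. Put $M_0=|\dbar u|(U_3)$ and
\[
 v=4\sum_j(\partial_{z_j}\mathcal N)*(\one_{U_3}\partial_{\bar z_j}u).
\]
Then $|v|$ satisfies the required bound, and $\norm v_{L^1(U_3)}\le CM_0$. Also
$\Delta v=\Delta u$ on $U_3$, so $H=u-v$ is harmonic there.

Let $\vartheta\in C_c^\infty(U_1)$ be radial with integral one. By the mean
value property,
\[
 \dbar H=\vartheta*\dbar u-(\dbar\vartheta)*v\quad\text{on }U_2,
\]
and hence $|\dbar H|\le CM_0$ on $U_2$. H\"ormander's theorem on $U_2$ gives a
holomorphic $h$ with $\norm{H-h}_{L^2(U_2)}\le CM_0$. Since $H-h$ is harmonic,
$|H-h|\le CM_0$ on $U_1$. The kernel $|y-z|^{1-d}$ is bounded below on
$U_1\times U_3$, so \eqref{eq:potential} follows.

In \eqref{eq:potential}, the measure $K\one_{B(o,K)}dv$ contributes at most
$CKr\one_{B(o,K+1)}(y)$. Integrating the contribution of $\mu$ in $y$, we get
\[
 G_r(u;CKr\one_{B(o,K+1)})(x)\le Cr^{1-d}\mu(B(x,Cr)).
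\]
The right side has $L^p$ norm at most $Cr\norm\mu_p$.
\end{proof}

\subsection{Necessary conditions}
We now recover the symbol from its approximants at dyadic scales.

\begin{proposition}\label{prop:nec}
Let $u\in\Lu$ and $\eta_s(u)<\eta<\infty$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $s>1$, then $u$ is holomorphic.
\item If $s=1$, then $\dbar u=\xi+\xi'$, where $\xi$ is bounded with compact
support and $\norm{\xi'}_p\le C\eta$. For $p=1$, $\xi'$ is a finite measure.
\item If $s<1$, then $u=a+b+c$, where $a$ is bounded, $|\dbar a|\in L^p$,
$b\in C_c^{0,s}$, and $\norm c_p+[c]_{s,p}\le C\eta$. If $\eta_s^*(u)<\eta$, one
can take $b=0$.
\end{enumerate}
\end{proposition}
\begin{proof}
The scales $r_\nu=\rho2^{-\nu}$ correspond to $t=4^{-\nu}$, so they are
available in both settings. Choose $K$ and $\nu_0$ such that
\[
 \norm{G_{r_\nu}(u;\lambda_\nu)}_p\le\eta r_\nu^s,\qquad
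 \lambda_\nu=Kr_\nu^s\one_{B(o,K)},\qquad\nu\ge\nu_0.
\]
If $\eta_s^*(u)<\eta$, take $K=0$. At scale $r_\nu$, choose a lower sample for
$G_{r_\nu}(u;\lambda_\nu)$, and let $u_\nu$ be the approximant in
\eqref{eq:data}. Its coefficients satisfy
\begin{equation}\label{eq:gam}
 r_\nu^{d/p}\norm\gamma_{\ell^p}\le C\eta r_\nu^s.
\end{equation}
For a bounded set $\Omega$, Lemma \ref{lem:decomp} and H\"older's inequality
give $\int_\Omega|u-u_\nu|\,dv\le C_\Omega(\eta+K)r_\nu^s$. Thus $u_\nu\to u$ in
$L^1_{\rm loc}$. The same lemma gives
\[
 \dbar u_\nu=\xi_\nu+\xi'_\nu,\qquad
 |\xi_\nu|\le CKr_\nu^{s-1}\one_{B(o,K+1)},\qquad
 \norm{\xi_\nu'}_p\le C\eta r_\nu^{s-1}.
\]
If $s>1$, both terms tend to zero, which proves (a). If $s=1$, weak-$*$ limits
along a subsequence prove (b).

Let $s<1$ and put $a=u_{\nu_0}$. Fix $\nu\ge\nu_0$ and write $r=r_\nu$. We use
primes for the objects in \eqref{eq:data} at scale $r_{\nu+1}=r/2$. Then
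\[
 u_{\nu+1}-u_\nu=\sum_{(i,j)}\zeta_{ij},\qquad
 \zeta_{ij}=\psi'_i\psi_j(h_i'-h_j),
\]
where the sum runs over the pairs for which $\supp\psi_i'$ meets $\supp\psi_j$.
Each index occurs in a bounded number of pairs. Put $\ell_j=Kr^s$ if $B_j$ meets
$B(o,K)$, and $\ell_j=0$ otherwise.

For $y\in\supp\psi_i'\cap\supp\psi_j$, the ball $B(y,r/4)$ lies in
$B_i'\cap B_j$. On it we have $|h_i'-h_j|\le q_i'+q_j+2\ell_j$. By
\eqref{eq:cauchy},
\[
 |\zeta_{ij}|+r|\nabla\zeta_{ij}|\le C(\gamma_i'+\gamma_j+\ell_j).
\]
Since $\zeta_{ij}$ is Lipschitz and supported in $B_j$, it follows that
\begin{equation}\label{eq:zeta}
 |\zeta_{ij}(x)-\zeta_{ij}(y)|\le C(\gamma_i'+\gamma_j+\ell_j)
 \min\{1,\varrho(x,y)/r\}\big(\one_{B_j}(x)+\one_{B_j}(y)\big).
\end{equation}

Let $b_\nu$ be the sum of those $\zeta_{ij}$ for which
$\gamma_i'+\gamma_j<\ell_j$, and let $c_\nu$ be the sum of the others. Then
$b_\nu$ is supported in $B(o,K+1)$, and it is zero if $K=0$. The balls $B_j$
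have bounded overlap, so
\[
 |b_\nu|\le CKr_\nu^s,\qquad
 |b_\nu(x)-b_\nu(y)|\le CKr_\nu^s\min\{1,\varrho(x,y)/r_\nu\}.
\]
Put $\Phi_\nu=\sum_{(i,j)}(\gamma_i'+\gamma_j)\one_{B_j}$. By \eqref{eq:gam} at
the two scales, $\norm{\Phi_\nu}_p\le C\eta r_\nu^s$. Moreover
$|c_\nu|\le C\Phi_\nu$, and \eqref{eq:zeta} gives
\[
 \Big(\int_X\tau^{-d}\int_{B(x,\tau)}|c_\nu(x)-c_\nu(y)|^p\,dv(y)\,dv(x)
 \Big)^{1/p}\le C\eta r_\nu^s\min\{1,\tau/r_\nu\},\qquad\tau\le1.
\]
Because $0<s<1$, we have
$\sum_\nu r_\nu^s\min\{1,\tau/r_\nu\}\le C\tau^s$ for all $\tau>0$. Hence
$b=\sum_{\nu\ge\nu_0}b_\nu$ belongs to $C_c^{0,s}$, and
$c=\sum_{\nu\ge\nu_0}c_\nu$ satisfies $\norm c_p+[c]_{s,p}\le C\eta$. Since
$u_\nu\to u$, we have $u=a+b+c$.
\end{proof}

\subsection{Proofs of the classification theorems}
\begin{proof}[Proof of Theorem \ref{thm:general}]
All necessity statements and lower bounds follow from \eqref{eq:eta} and
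Proposition \ref{prop:nec}, applied to $u=\bar f$. We prove the converse
statements.

If $u$ is holomorphic, then $G_r(u)=0$. This proves (a).

For (b), write $|\dbar u|=\phi\,dv+\mu_{\rm sing}$, where $\phi\in L^p$, and
where $\mu_{\rm sing}=0$ if $p>1$. Apply Lemma \ref{lem:potential} with
\[
 \mu=(\phi-K\one_{B(o,K)})_+\,dv+\mu_{\rm sing},
\]
and let $K\to\infty$. This gives $\eta_1(u)=0$ for $p>1$, and
$\eta_1(u)\le C\mu_{\rm sing}(X)$ for $p=1$.

For (c), Lemma \ref{lem:potential} with $K=0$ gives
$\norm{G_r(\bar a)}_p\le Cr\norm{\partial a}_p$ for $a\in\mathcal V_p$. Thus
$\Lambda_{p,s}^*(a)=0$ when $s<1$. Subadditivity and \eqref{eq:easy} give both
upper bounds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:easy}, $\Lambda_{p,s}(f)\le C[f-b]_{s,p}$ for every
$b\in C_c^{0,s}$. If $s<1$ and $b\in C_c^\infty\subset\mathcal V_p$, we likewise
have $\Lambda^*_{p,s}(f)\le C[f-b]_{s,p}$.

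For the reverse inequalities, we show that for $1<p<\infty$ and $0<s\le1$,
\begin{equation}\label{eq:dense}
 a\in\mathcal V_p\quad\Longrightarrow\quad|\nabla a|\in L^p
 \ \text{ and }\ \inf_{b\in C_c^\infty}[a-b]_{s,p}=0.
\end{equation}
On $\C^n$ and on compact $X$, the usual difference quotient estimate gives
$[v]_{s,p}\le C\norm{\nabla v}_p$. So it suffices to approximate $\nabla a$ in
$L^p$ by gradients of functions in $C_c^\infty$.

If $X$ is compact, then $\Delta a\in W^{-1,p}$. Elliptic regularity gives
$a\in W^{1,p}(X)$, and smooth functions are dense in this space.

On $\C^n$, we use the inequality $\norm{\nabla v}_p\le C\norm{\dbar v}_p$ for
bounded $v\in C^2$ and $1<p<\infty$ \cite[Lemma 5.1]{HV23}. Mollifications of
$\bar a\in\Lu$ are bounded and smooth, so $|\nabla a|\in L^p$. Let $a_R$ be the
mean of $a$ on the annulus $R<|z|<2R$. Let $\chi_R$ be a smooth cutoff, equal
to one on $|z|\le R$ and to zero on $|z|\ge2R$, with $|\nabla\chi_R|\le C/R$.
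The annulus is connected because $d\ge2$. Poincar\'e's inequality on it gives
\[
 \norm{\nabla a-\nabla(\chi_R(a-a_R))}_p\le C\norm{\nabla a}_{L^p(|z|>R)}
 \longrightarrow0.
\]
Mollifying $\chi_R(a-a_R)$ proves \eqref{eq:dense}.

Now assume $\Lambda_{p,s}(f)<\infty$, and apply Theorem \ref{thm:general}.
If $s>1$, then $\bar f$ is holomorphic. It is bounded by \eqref{eq:cauchy}, and
hence constant, so both sides of \eqref{eq:main} vanish. If $s=1$, then
$f\in\mathcal V_p$, and both sides vanish by \eqref{eq:dense}. If $s<1$, then
for each $\eta>\Lambda_{p,s}(f)$ we have $f=a+b+c$ with $a\in\mathcal V_p$,
$b\in C_c^{0,s}$ and $[c]_{s,p}\le C\eta$. Approximating $a$ by
\eqref{eq:dense} proves \eqref{eq:main}. The same argument with $b=0$ treats
$\Lambda^*_{p,s}$.

Taking $s=d/p$ gives (b) and (c), and also (a) for $1<p<d$. For $p\le1$, use
$\mathcal A_p\subset\mathcal A_{3/2}$ and $3/2<d$.
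\end{proof}

\section{Consequences for Toeplitz quantization}\label{sec:cons}
The right side of \eqref{eq:main} does not involve the weight or the line
bundle, and it is unchanged by conjugation of $f$. This extends the commutator
limit in \cite[Corollary 1.6]{Qin} to compact manifolds and to all power rates.

\begin{corollary}
Under the hypotheses of Theorem \ref{thm:main}, every $g\in L^\infty$ satisfies
\[
 \limsup_{t\to0^+}t^{n/p-s/2}\norm{[T_f^{(t)},T_g^{(t)}]}_{\Sp}
 \le C\norm g_\infty\inf_{b\in C_c^{0,s}}[f-b]_{s,p}.
\]
\end{corollary}
\begin{proof}
Use $[T_f,T_g]=D_t(f,g)-D_t(\bar f,\bar g)^*$, and apply \eqref{eq:main} to $f$
and to $\bar f$.
\end{proof}

For $p\ge1$, Theorem \ref{thm:general} shows that nontrivial symbols occur up
to and including $s=1$. For $p<1$ the threshold is larger, and it is not
attained.

\begin{corollary}\label{cor:small}
Assume \textup{(F)} or \textup{(K)}, and let $0<p<1$. There is $f\in L^\infty$
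with $\Lambda_{p,s}(f)=0$ and $\bar f$ not holomorphic if and only if $s<1/p$.
\end{corollary}
\begin{proof}
Let $\Omega$ be a small coordinate ball. The function $G_r(\one_\Omega)$ is
bounded, and it vanishes at distance at least $r$ from $\partial\Omega$. Thus
$\norm{G_r(\one_\Omega)}_p=O(r^{1/p})$. By Theorem \ref{thm:uniform},
$\Lambda_{p,s}(\one_\Omega)=0$ for $s<1/p$.

Conversely, suppose that $f$ is bounded and $\Lambda_{p,s}(f)=0$ for some
$s\ge1/p$. Then $\Lambda_{p,1/p}(f)=0$. Put $u=\bar f$ and
$\lambda=Kr^{1/p}\one_{B(o,K)}$. By \eqref{eq:G},
\[
 G_r(u)\le G_r(u;\lambda)+CKr^{1/p}\one_{B(o,K+1)},\qquad
 G_r(u;\lambda)\le C\norm f_\infty.
\]
Therefore
\[
 r^{-1}\norm{G_r(u)}_1\le C\norm f_\infty^{1-p}
 \big(r^{-1/p}\norm{G_r(u;\lambda)}_p\big)^p+C_Kr^{1/p-1}.
\]
Let $t\to0^+$ and then $K\to\infty$. Theorem \ref{thm:fixed} gives
$r^{-1}\norm{G_r(u)}_1\to0$. Now apply Lemma \ref{lem:decomp} with level zero
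and a lower sample for the exponent one. It gives $\norm{u-u_r}_1\to0$ and
$\norm{\dbar u_r}_1\to0$. Hence $u$ is holomorphic.
\end{proof}

\end{document}
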